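\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\LLL}{{\mathscr L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ee}{{\mathbf e}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Td}{Td}

\begin{document}

\title[Indicator functions and Hecke operators]{Indicator functions,
Hecke operators, and Ehrhart coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gunnells and Rodriguez Villegas proved that the Ehrhart coefficients of
a lattice polytope are Hecke eigenfunctions, and that for a nonsingular
polytope the same holds for each term of the Brion--Vergne formula. We
give short proofs of both theorems by summing one identity of indicator
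functions over a polytope, a finite vector space, and a cone. The second
theorem is obtained for all simple lattice polytopes, as its authors
expected.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $V$ be a real vector space of dimension $n\geq 1$, let $L\subset V$
be a lattice of full rank, and let $P$ be an $n$-dimensional convex
polytope whose vertices lie in $L$. Ehrhart's theorem \cite{ehrhart}
provides a polynomial $E(P)$ whose value at each positive integer $t$ is
$\#(tP\cap L)$. We write $c_l$ for the coefficient of $t^l$ in a
polynomial. If $M\supset L$ is another lattice, then $P_M$ denotes the
same polytope with $M$ as its ambient lattice.

\subsection{}
Fix a prime $p$ and an integer $0\leq k\leq n$. Let $\LLL_k$ be the set
of lattices $M$ with $L\subset M\subset p^{-1}L$ and $[M:L]=p^k$. The
map $M\mapsto M/L$ identifies $\LLL_k$ with the set of $k$-dimensional
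subspaces of $p^{-1}L/L\simeq\FF_p^n$. Gunnells and Rodriguez Villegas
\cite{grv} let the \emph{Hecke operator} $T(p,k)$ act by
\[
T(p,k)E(P)=\sum_{M\in\LLL_k}E(P_M).
\]

\subsection{}
Their eigenvalues are the positive integers
\[
\nu_{n,k,l}(p)=\sum_{\substack{W\subset\FF_p^n\\ \dim W=k}}
p^{\dim (W\cap U)},\qquad 0\leq l\leq n,
\]
where $U\subset\FF_p^n$ is any subspace of dimension $l$. We also need
the Gaussian polynomials $G_{k,n}(t)$. These vanish unless
$0\leq k\leq n$, and in that range are defined by $G_{0,0}=1$ and
\begin{equation}\label{eq:pascal}
G_{k,n}(t)=G_{k-1,n-1}(t)+t^kG_{k,n-1}(t),\qquad n\geq 1.
\end{equation}
The main theorem of \cite{grv} is the following.

\begin{theorem}[{\cite[Theorem 1.4]{grv}}]\label{thm:one}
For every lattice polytope $P$ as above and all $0\leq k,l\leq n$,
\begin{equation}\label{eq:eigen}
c_l\bigl(T(p,k)E(P)\bigr)=\nu_{n,k,l}(p)\,c_l\bigl(E(P)\bigr)
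\end{equation}
and
\begin{equation}\label{eq:dual}
\nu_{n,k,l}(p)/\nu_{n,n-k,n-l}(p)=p^{k+l-n}.
\end{equation}
Furthermore $\nu_{n,k,l}(p)=\Phi_{n,k,l}(p)$, where the polynomial
\begin{equation}\label{eq:phi}
\Phi_{n,k,l}(t)=t^lG_{k-1,n-1}(t)+t^kG_{k,n-1}(t)
\end{equation}
does not depend on $p$, and its nonzero coefficients are positive
integers.
\end{theorem}

\subsection{}\label{ss:terms}
The second theorem of \cite{grv} refines \eqref{eq:eigen}. Suppose that
$P$ is \emph{simple}, so that each vertex lies on exactly $n$ facets. It
is \emph{nonsingular} if, at each vertex, the primitive normals of these
facets form a basis of the dual lattice. Let $P(h)$ be obtained by
moving each facet $F$ outward by a parameter $h_F$. Consider pairs
$(f,\mu)$ in which $f$ is a face of $P$ and $\mu$ assigns a positive
integer $\mu(F)$ to each facet $F\supset f$. Put
\[
|\mu|=\sum_{F\supset f}\mu(F),\qquad
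\partial_f^\mu=\prod_{F\supset f}(\partial/\partial h_F)^{\mu(F)}.
\]
The formula of Brion and Vergne \cite{bv}, which in the nonsingular case
is due to Khovanskii and Pukhlikov \cite{kp}, reads
\begin{equation}\label{eq:bv}
c_{n-l}\bigl(E(P)\bigr)=\sum_{(f,\mu),\ |\mu|=l}
A(f,\mu)\,\partial_f^\mu\Vol P(h)\bigr|_{h=0}.
\end{equation}
Here $A(f,\mu)$ is a coefficient of the Todd operator, and is a kind of
higher-dimensional Dedekind sum. Precise definitions are in
Section~\ref{s:todd}. Let $f_M$ denote $f$ viewed as a face of $P_M$.

\begin{theorem}\label{thm:two}
Let $P$ be a simple lattice polytope, and let $(f,\mu)$ be a pair with
$|\mu|=l\leq n$. Then
\[
\sum_{M\in\LLL_k}A(f_M,\mu)\,\partial_{f_M}^\mu\Vol P_M(h)\bigr|_{h=0}
=\nu_{n,k,n-l}(p)\,A(f,\mu)\,\partial_f^\mu\Vol P(h)\bigr|_{h=0}.
\]
\end{theorem}

For nonsingular $P$ this is \cite[Theorem 1.8]{grv}. The extension to
simple $P$ is predicted in \cite[Remark 5.9]{grv}, and we know of no
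earlier proof of it. That remark also suggests analogues for nonsimple
polytopes and vector partition functions, which we do not treat.

\subsection{}
Both proofs rest on the identity
\begin{equation}\label{eq:key}
\sum_{M\in\LLL_k}\one_M=\alpha\,\one_{p^{-1}L}+\beta\,\one_L,
\qquad \alpha=G_{k-1,n-1}(p),\quad \beta=p^kG_{k,n-1}(p),
\end{equation}
where $\one_X$ is the indicator function of $X\subset V$. The count
behind \eqref{eq:key} belongs to Gunnells and Rodriguez Villegas, who
apply it to the points of $tP$ \cite[Lemma 3.2]{grv}; we reprove it
below. Our contribution is to show that this same count can replace the
rest of their argument.

For Theorem~\ref{thm:one}, the main labor in \cite{grv} is the
evaluation of $\nu_{n,k,l}(p)$. The Grassmannian is stratified by
$\dim(W\cap U)$, the strata are counted recursively, and the resulting
sum is shown to telescope \cite[Lemma 3.3]{grv}. Positivity is then
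proved separately, using Schubert cells. Here both steps are replaced by
summing \eqref{eq:key} over $U$. In other words, the incidence set of
\cite[Remark 3.4]{grv} is counted by its points rather than by its
subspaces.

For the nonsingular case of Theorem~\ref{thm:two}, the proof in
\cite{grv} uses relations in the Chow ring of a toric variety, a second
stratification, and an induction over partitions with products of
simplices as test polytopes. Here we show that the term attached to $M$
is a fixed multiple of one Taylor coefficient of a sum over the points
of $M$ in a fixed cone (Lemma~\ref{lem:term}). It then suffices to sum
\eqref{eq:key} over that cone.

The only outside facts about polytopes that we use are those needed to
state the theorems: Ehrhart's theorem, and the standard properties of
simple polytopes recalled in Section~\ref{s:todd}. In particular we do
not use \eqref{eq:bv}.

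\subsection{}
Several other works are close to this one. Alfes, Maglione, and Voll
\cite[\S2.1]{amv1} record the two-term expression \eqref{eq:phi}, which
they deduce from \cite[Lemma 3.3]{grv} and \eqref{eq:pascal}. They also
prove a symplectic analogue of Theorem~\ref{thm:one}, using double
counting to find how many lattices contain a given point \cite{amv2}.
The expression of the Todd series as a sum over a cone
(Lemma~\ref{lem:cone}) is known from the work of Brion and Vergne
\cite{bv} and of Garoufalidis and Pommersheim
\cite[Propositions 2.3 and 2.4]{gp}; we include the usual proof. Hecke
relations for Dedekind sums go back to Dedekind and were generalized by
Knopp \cite{knopp} and Beck \cite{beck}, among others. Solomon
\cite{solomon} studies Dedekind sums through generating functions of
plane cones, and Kozuka \cite{kozuka} gives a combinatorial-geometric
proof of Knopp's identity. Numbered references follow the arXiv
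versions.

\subsection{}
We establish \eqref{eq:key} in Section~\ref{s:count} and deduce
Theorem~\ref{thm:one} in Section~\ref{s:one}. Section~\ref{s:todd} sets
up the Todd operator, and Section~\ref{s:two} proves
Theorem~\ref{thm:two}. In Section~\ref{s:example} we show that for a
vertex of a polygon, Theorem~\ref{thm:two} becomes Dedekind's identity.

\section{Superlattices and finite vector spaces}\label{s:count}

\subsection{}
We start with the classical interpretation of the two terms of
\eqref{eq:pascal}.

\begin{lemma}\label{lem:count}
The space $\FF_p^n$ has $G_{k,n}(p)$ subspaces of dimension $k$. A given
nonzero vector $x$ lies in $\alpha=G_{k-1,n-1}(p)$ of them, and lies
outside the other $\beta=p^kG_{k,n-1}(p)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write
$\FF_p^n=\FF_px\oplus H$. A $k$-dimensional subspace containing $x$
equals $\FF_px\oplus W'$ for a unique $W'\subset H$ of dimension $k-1$.
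One not containing $x$ projects isomorphically onto a $k$-dimensional
$W'\subset H$, and so is the graph of one of the $p^k$ linear maps
$W'\to\FF_px$. The two counts are therefore $\alpha$ and $\beta$, and
their sum is $G_{k,n}(p)$ by \eqref{eq:pascal}.
\end{proof}

\subsection{}
Identity \eqref{eq:key} follows. Indeed, a point of $L$ lies in all
$\alpha+\beta$ members of $\LLL_k$, a point of
$p^{-1}L\smallsetminus L$ lies in $\alpha$ of them, and any other point
lies in none.

\section{Proof of Theorem \ref{thm:one}}\label{s:one}

\subsection{}
Sum \eqref{eq:key} over a set of representatives in $p^{-1}L$ for the
elements of $U\subset p^{-1}L/L$. There are $p^l$ representatives.
Exactly one lies in $L$, and $p^{\dim(W\cap U)}$ lie in $M$, where
$W=M/L$. Hence
\begin{equation}\label{eq:nu}
\nu_{n,k,l}(p)=\alpha p^l+\beta=\Phi_{n,k,l}(p).
\end{equation}
The coefficients of $\Phi_{n,k,l}$ are nonnegative integers by
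\eqref{eq:pascal}.

Next sum \eqref{eq:key} over $tP$, for a positive integer $t$. Since
$\#(tP\cap p^{-1}L)=\#(ptP\cap L)$, we get
\[
T(p,k)E(P)(t)=\alpha E(P)(pt)+\beta E(P)(t).
\]
Thus $T(p,k)$ multiplies the coefficient of $t^l$ by $\alpha p^l+\beta$,
which proves \eqref{eq:eigen}.

Finally, passing to annihilators shows that
$G_{j,n-1}(p)=G_{n-1-j,n-1}(p)$ for all $j$. So \eqref{eq:nu} gives
\[
\nu_{n,n-k,n-l}(p)=p^{n-l}G_{k,n-1}(p)+p^{n-k}G_{k-1,n-1}(p)
=p^{n-k-l}\nu_{n,k,l}(p),
\]
which is \eqref{eq:dual}. \qed

\section{The Todd operator and sums over cones}\label{s:todd}

\subsection{}
From now on $P$ is simple. We recall the definitions of \cite{bv} and
\cite[\S4]{grv}. Because the lattice will vary, we keep $V$ distinct
from its dual $V^*$, and we write $L^*\subset V^*$ for the lattice dual
to $L$.

Each facet $F$ has a primitive inward normal $u_F\in L^*$ and lies in a
hyperplane $\langle x,u_F\rangle+\lambda_F=0$. Set
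\[
P(h)=\{x\in V\mid \langle x,u_F\rangle+\lambda_F+h_F\geq 0
\text{ for all } F\}.
\]
Volume is normalized so that $L$ has covolume $1$. As $P$ is simple,
$\Vol P(h)$ is a polynomial in $h$ near $h=0$. For $P_M$, these
definitions and those that follow are made with $M$ in place of $L$.

\subsection{}
For a face $f$, let
\[
\Gamma_f=L^*\cap\Bigl\{\sum_{F\supset f}\rho_Fu_F\Bigm|
0\leq\rho_F<1\Bigr\},
\]
and let $\Gamma$ be the union of the $\Gamma_f$. Write
$\ee(y)=\exp(2\pi iy)$. For $g=\sum\rho_Fu_F\in\Gamma_f$ put
$a_F(g)=\ee(\rho_F)$, where $\rho_F=0$ for $F\not\supset f$. The normal
cones of $P$ form a simplicial fan, so $a_F(g)$ does not depend on the
choice of $f$. Define
\[
\Td(a,z)=\frac{z}{1-ae^{-z}}=\sum_{j\geq 0}c(a,j)z^j,
\]
which is analytic at $z=0$ for every $a$. The \emph{Todd operator} is
\[
\sum_{g\in\Gamma}\prod_F\Td\bigl(a_F(g),\partial/\partial h_F\bigr),
\]
and $A(f,\mu)$ is its coefficient of $\partial_f^\mu$. We have
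$c(1,0)=1$, and $c(a,0)=0$ for $a\neq 1$. Hence $g$ contributes to this
coefficient only if $\rho_F=0$ for all $F\not\supset f$, that is, only
if $g\in\Gamma_f$. Thus, as in \cite[\S5.1]{grv},
\begin{equation}\label{eq:A}
A(f,\mu)=\sum_{g\in\Gamma_f}\prod_{F\supset f}
c\bigl(a_F(g),\mu(F)\bigr).
\end{equation}

\subsection{}\label{ss:vertex}
Choose a vertex $v$ of $f$. Let $F_1,\dots,F_n$ be the facets through
$v$, and abbreviate $u_{F_j}$, $a_{F_j}$ to $u_j$, $a_j$. For
$z=(z_1,\dots,z_n)$ put
\[
\Td_v(z)=\sum_{g\in\Gamma_v}\prod_{j=1}^n\Td\bigl(a_j(g),z_j\bigr),
\qquad z^\mu=\prod_{F_j\supset f}z_j^{\mu(F_j)}.
\]
Let $[z^\mu]$ denote the coefficient of $z^\mu$ in a Taylor series at
$0$. Once again only the elements of $\Gamma_f\subset\Gamma_v$
contribute to this coefficient, so
\begin{equation}\label{eq:coeff}
A(f,\mu)=[z^\mu]\Td_v(z).
\end{equation}
Finally, set
\[
N=\ZZ u_1\oplus\dots\oplus\ZZ u_n,\qquad d=[L^*:N],\qquad
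C=\{x\in V\mid\langle x,u_j\rangle\geq 0\text{ for all }j\}.
\]

\begin{lemma}[cf.\ \cite{bv,gp}]\label{lem:cone}
For $z_1,\dots,z_n>0$,
\[
\Td_v(z)=d\,z_1\cdots z_n\sum_{x\in C\cap L}
\exp\Bigl(-\sum_jz_j\langle x,u_j\rangle\Bigr).
\]
\end{lemma}

\begin{proof}
Let $N^*\supset L$ be the lattice dual to $N$. The coordinates
$\langle x,u_j\rangle$ identify $C\cap N^*$ with $\ZZ_{\geq 0}^n$, and
$\prod_ja_j(g)^{\langle x,u_j\rangle}=\ee(\langle x,g\rangle)$ for
$x\in N^*$ and $g\in\Gamma_v$. Multiplying $n$ absolutely convergent
geometric series gives
\[
\prod_{j=1}^n\frac{1}{1-a_j(g)e^{-z_j}}
=\sum_{x\in C\cap N^*}\ee(\langle x,g\rangle)
\exp\Bigl(-\sum_jz_j\langle x,u_j\rangle\Bigr).
\]
Now sum over $\Gamma_v$, which is a set of representatives for $L^*/N$.
The character $g\mapsto\ee(\langle x,g\rangle)$ of this group is trivial
exactly when $x\in L$. Its sum is therefore $d$ for $x\in L$ and $0$
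otherwise.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{s:two}

\subsection{}
Keep $v$, $u_j$, $d$, and $C$ as in \S\ref{ss:vertex}, all taken with
respect to $L$. For a lattice $M\supset L$ and $z_1,\dots,z_n>0$, define
\[
S_M(z)=z_1\cdots z_n\sum_{x\in C\cap M}
\exp\Bigl(-\sum_jz_j\langle x,u_j\rangle\Bigr).
\]
The lattice $M$ enters only through the range of summation. Passing from
$L$ to $M$ rescales both the primitive normals and the volume. The next
lemma says that these rescalings cancel within each term of
\eqref{eq:bv}.

\begin{lemma}\label{lem:term}
The function $S_M$ extends analytically to a neighborhood of $0$, and
\[
A(f_M,\mu)\,\partial_{f_M}^\mu\Vol P_M(h)\bigr|_{h=0}
=\kappa\,[z^\mu]S_M(z),
\]
where $\kappa=d\,\partial_f^\mu\Vol P(h)\bigr|_{h=0}$ does not depend on
$M$.
\end{lemma}

\begin{proof}
Let $r=[M:L]=[L^*:M^*]$. The primitive inward normal to $F$ in $M^*$ is
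$m_Fu_F$ for some positive integer $m_F$. Write $m_j=m_{F_j}$ and
$m^\mu=\prod_{F\supset f}m_F^{\mu(F)}$.

The region $P_M(h)$ is cut out by the inequalities
$m_F(\langle x,u_F\rangle+\lambda_F)+h_F\geq 0$, and volumes relative to
$M$ are $r$ times those relative to $L$. So
$\Vol P_M(h)=r\Vol P\bigl((h_F/m_F)_F\bigr)$, and the chain rule gives
\begin{equation}\label{eq:volM}
\partial_{f_M}^\mu\Vol P_M(h)\bigr|_{h=0}
=\frac{r}{m^\mu}\,\partial_f^\mu\Vol P(h)\bigr|_{h=0}.
\end{equation}

The lattice spanned by the $m_ju_j$ has index $d\,m_1\cdots m_n$ in
$L^*$, and hence index $d\,m_1\cdots m_n/r$ in $M^*$. Applied to $P_M$,
Lemma~\ref{lem:cone} therefore says that
\[
\Td_{v_M}(z)=\frac{d}{r}\,S_M(m_1z_1,\dots,m_nz_n).
\]
The left side is analytic at $0$, which provides the extension of $S_M$.
By \eqref{eq:coeff} for $P_M$,
\begin{equation}\label{eq:AM}
A(f_M,\mu)=\frac{d\,m^\mu}{r}\,[z^\mu]S_M(z).
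\end{equation}
Multiply \eqref{eq:volM} by \eqref{eq:AM}.
\end{proof}

\subsection{}
Multiply \eqref{eq:key} by
$z_1\cdots z_n\exp(-\sum_jz_j\langle x,u_j\rangle)$ and sum over
$x\in C$. Since $C$ is stable under dilation,
$S_{p^{-1}L}(z)=p^nS_L(z/p)$, and we obtain
\[
\sum_{M\in\LLL_k}S_M(z)=\alpha p^nS_L(z/p)+\beta S_L(z).
\]
The two sides are analytic near $0$ and agree on the open positive
orthant, so they have the same Taylor series. As $z^\mu$ has degree $l$,
\[
\sum_{M\in\LLL_k}[z^\mu]S_M=(\alpha p^{n-l}+\beta)\,[z^\mu]S_L
=\nu_{n,k,n-l}(p)\,[z^\mu]S_L
\]
by \eqref{eq:nu}. Multiplying by $\kappa$ and applying
Lemma~\ref{lem:term} to $L$ and to each $M\in\LLL_k$ proves
Theorem~\ref{thm:two}. \qed

\section{An example: Dedekind's identity}\label{s:example}

\subsection{}
We end by showing what Theorem~\ref{thm:two} says at a singular vertex.
For coprime integers $b$ and $q>0$, the classical Dedekind sum is
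\[
s(b,q)=\frac{1}{4q}\sum_{j=1}^{q-1}\cot\frac{\pi j}{q}\,
\cot\frac{\pi bj}{q}.
\]
It is extended to other pairs by $s(mb,mq)=s(b,q)$ for $m\geq1$.

Let $P$ be a lattice polygon, and let $v$ be a vertex with normals
$u_1=(1,0)$ and $u_2=(b,q)$ in $L^*=\ZZ^2$. Take $f=v$ and $\mu=(1,1)$.
The elements of $\Gamma_v$ have
$(a_1,a_2)=\bigl(\ee(-bj/q),\ee(j/q)\bigr)$ for $0\leq j<q$. Since
$c(1,1)=1/2$ and $c(\ee(y),1)=(1+i\cot\pi y)/2$ for $y\notin\ZZ$,
formula \eqref{eq:A} gives $A(v,\mu)=q/4+q\,s(b,q)$. The $h_1h_2$ term
of $\Vol P(h)$ is the area $h_1h_2/q$ of the parallelogram at $v$
between the old and new edges. Hence
\[
A(v,\mu)\,\partial_v^\mu\Vol P(h)\bigr|_{h=0}=\tfrac14+s(b,q).
\]

\subsection{}
As $M$ runs over $\LLL_1$, its dual runs over the $p+1$ sublattices of
index $p$ in $\ZZ^2$. These have bases $\{(1,0),(0,p)\}$ and
$\{(p,0),(-j,1)\}$ for $0\leq j<p$. In each basis $u_1$ still has
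direction $(1,0)$, while $u_2$ has direction $(pb,q)$ in the first and
$(b+jq,pq)$ in the others. Since $\nu_{2,1,0}(p)=p+1$,
Theorem~\ref{thm:two} becomes
\[
s(pb,q)+\sum_{j=0}^{p-1}s(b+jq,pq)=(p+1)\,s(b,q),
\]
which is Dedekind's identity (see \cite{knopp}). For instance, when
$(p,b,q)=(2,1,3)$ it reads
$-\frac1{18}+\frac5{18}-\frac1{18}=3\cdot\frac1{18}$. A nonsingular
vertex gives only the case $q=1$, in which both sides vanish.

\begin{thebibliography}{11}

\bibitem{amv1}
C.~Alfes, J.~Maglione, and C.~Voll, \emph{Ehrhart polynomials, Hecke
series, and affine buildings}, S\'em. Lothar. Combin. \textbf{91B}
(2024), Art.~84; arXiv:2402.15412.

\bibitem{amv2}
C.~Alfes, J.~Maglione, and C.~Voll, \emph{Symplectic Hecke eigenbases
from Ehrhart polynomials}, 2025, arXiv:2507.11728.

\bibitem{beck}
M.~Beck, \emph{Dedekind cotangent sums}, Acta Arith. \textbf{109}
(2003), 109--130; arXiv:math/0112077.

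\bibitem{bv}
M.~Brion and M.~Vergne, \emph{Lattice points in simple polytopes},
J. Amer. Math. Soc. \textbf{10} (1997), no.~2, 371--392.

\bibitem{ehrhart}
E.~Ehrhart, \emph{Sur un probl\`eme de g\'eom\'etrie diophantienne
lin\'eaire. I. Poly\`edres et r\'eseaux}, J. Reine Angew. Math.
\textbf{226} (1967), 1--29.

\bibitem{gp}
S.~Garoufalidis and J.~E. Pommersheim, \emph{Values of zeta functions at
negative integers, Dedekind sums and toric geometry}, J. Amer. Math.
Soc. \textbf{14} (2001), 1--23; arXiv:alg-geom/9705021.

\bibitem{grv}
P.~E. Gunnells and F.~Rodriguez Villegas, \emph{Lattice polytopes, Hecke
operators, and the Ehrhart polynomial}, Selecta Math. (N.S.) \textbf{13}
(2007), no.~2, 253--276; arXiv:math/0405573.

\bibitem{knopp}
M.~I. Knopp, \emph{Hecke operators and an identity for the Dedekind
sums}, J. Number Theory \textbf{12} (1980), 2--9.

\bibitem{kozuka}
K.~Kozuka, \emph{A combinatorial-geometric viewpoint of Knopp's formula
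for Dedekind sums}, Funct. Approx. Comment. Math. \textbf{46} (2012),
no.~1, 79--89.

\bibitem{kp}
A.~V. Pukhlikov and A.~G. Khovanskii, \emph{The Riemann--Roch theorem
for integrals and sums of quasipolynomials on virtual polytopes},
Algebra i Analiz \textbf{4} (1992), no.~4, 188--216.

\bibitem{solomon}
D.~Solomon, \emph{Algebraic properties of Shintani's generating
functions: Dedekind sums and cocycles on $\mathrm{PGL}_2(\mathbb Q)$},
Compositio Math. \textbf{112} (1998), 333--362.

\end{thebibliography}
\end{document}
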